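# Adaptive Sensor Scheduling Does Not Help in Detecting Unstructured Correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the number of readings needed to detect an unknown set of $k$ sensors, out of $n$, whose outputs have pairwise correlation $\rho$. The sensors read in each round may depend on all earlier data. From the one-step predictions of the likelihood ratio under the noise-only hypothesis, we determine this number up to a constant factor outside a narrow critical window. For $k\le n^{2/3-\epsilon}$ it has order $\rho^{-2}(n/k)\log(n/k)$, and a schedule fixed in advance attains it. This answers a question of Castro, Lugosi and Savalle. When $\rho\to0$ and $k$ grows subpolynomially, the leading constant is $4$, with or without adaptivity.

## 1. Introduction

A sensor network pays for every reading it collects. If a weak signal reaches only a few sensors at unknown positions, it is tempting to let early readings decide where later ones are taken. We ask how much this can save.

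There are $n$ sensors. In round $t$, sensor $i$ holds the value

$$
\begin{aligned}
H_0:\quad &X_{t,i}=w_{t,i},\\
H_S:\quad &X_{t,i}=\sqrt\rho\,g_t+\sqrt{1-\rho}\,w_{t,i}\ \ (i\in S),\qquad X_{t,i}=w_{t,i}\ \ (i\notin S).
\end{aligned}
$$

The $g_t$ and $w_{t,i}$ are independent $\mathcal N(0,1)$, and $S$ is an unknown $k$-subset of $[n]$. We assume $2\le k\le n/2$ and $0<\rho\le1/2$.

A *schedule* reads a set $A_t\subset[n]$ in round $t=1,\dots,M$. The set may be empty, and may depend on earlier readings and on an independent random seed. The budget constraint is $\sum_t|A_t|\le M$. The schedule is *non-adaptive* if it depends only on the seed. The minimax risk is

$$
R^*=\inf\Big\{P_0(\text{reject }H_0)+\max_SP_S(\text{accept }H_0)\Big\},
$$

where the infimum is over all schedules and tests.

### 1.1 Summary of Results

Put

$$
N=\frac nk,\qquad \Delta=\frac{N^2}{k}+\rho N,\qquad M^*=\frac N{\rho^2}\min\{\log N,\Delta\}.
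$$

A non-adaptive schedule has vanishing risk when $M\gg M^*$. When $M\ll M^*$, no adaptive schedule does asymptotically better than guessing. This converse excludes the window $N^{-\eta}<\Delta<N^{\eta}$, where $\eta>0$ is an arbitrarily small constant. Inside the window we determine the budget only up to a factor $N^{o(1)}$.

If $k,N\to\infty$, $\rho\to0$ and $\min\{k,1/\rho\}=N^{o(1)}$, the threshold for vanishing risk is $(4+o(1))\rho^{-2}N\log N$.

### 1.2 Related Work

The problem is due to Castro, Lugosi and Savalle [2]. They proved that order $\rho^{-2}N\log N$ readings suffice and that order $\rho^{-2}N\max\{\rho,1/k\}$ are necessary. These bounds differ by the factor $\min\{k,1/\rho\}\log N$. Their lower bound is nearly attained when $S$ is known to be an interval. They left open whether it is loose for arbitrary sets, or whether knowing the structure of $S$ is of no use. For shifts in the mean, the latter is the case [4]. We know of no later improvement.

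Arias-Castro, Bubeck and Lugosi [3] treat the case where every sensor is read in every round. Our two tests are subsampled versions of their local and global tests, and the subsampled scan appears in [2]. Our main contribution is the converse. For related query problems on random graphs, see [5] (adaptive queries, up to logarithms) and [6] (non-adaptive queries).

Our Lemma 1 parallels a calculation of Sung, Tong and Poor [1]. They factor a likelihood ratio into Kalman innovations, following Schweppe [7], evaluate it under $H_0$, and compare sensor layouts by the resulting information per reading. In their problem the covariance is known and the layout is fixed. Here the Kalman calculation gives the information in one round for a known $S$. We then run the filter for $S$ itself under $H_0$ and show that its predictions barely move.

We borrow conditioning on $g_t$ from [3], truncated likelihood ratios as in [8], fractional moments as in [9], and a shrinking-radius device from Cauchy–Kovalevskaya theory [10].

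## 2. System Model

Write $p=1/N$ and $\beta=\rho^2pM$, so that $M/M^*=\beta/\min\{\log N,\Delta\}$. Limits are taken along arbitrary sequences of parameters $(n,k,\rho,M)$.

Let $\varphi_g$ be the density of $\mathcal N(\sqrt\rho\,g,1-\rho)$ relative to $\mathcal N(0,1)$. The likelihood ratio of $s$ simultaneous readings from $S$ is

$$
L_s(x)=\mathbb E_g\prod_{i=1}^s\varphi_g(x_i).
$$

Note that $L_0=L_1=1$: a single reading carries no information.

**Lemma 1 (Information in one round).** Let $D_s$ be the mean of $\log L_s$ under the correlated law. The variance under that law is $\rho^2s(s-1)/2$, and

$$
\frac{\rho^2s(s-1)}{4(1+\rho s)}\le D_s\le\frac{\rho^2s(s-1)}{4(1-\rho)}.
$$

If $\delta>0$ and $\delta\rho s\le1/2$, then

$$
\log \mathbb E_0L_s^{1+\delta}\le\delta c_\delta\,\rho^2s(s-1),\qquad c_\delta=\frac1{4(1-\rho)}+\frac\delta2 .\tag{1}
$$

*Proof.* Run the Kalman filter for the constant state $g$. After $r$ readings, the innovation variance is

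$$
\sigma_r^2=1-\frac{r\rho^2}{1-\rho+r\rho}=\frac{(1-\rho)(1+r\rho)}{1-\rho+r\rho}.
$$

Every reading has unit variance, so $D_s=-\frac12\sum_{r<s}\log\sigma_r^2$. The bounds on $D_s$ follow from $1-u\le-\log u\le(1-u)/u$.

The covariance matrix has eigenvalues $1+e_i$, where $e_1=(s-1)\rho$ and $e_i=-\rho$ for $i>1$. Thus $\sum e_i=0$ and $\sum e_i^2=\rho^2s(s-1)$. Diagonalizing gives the variance $\frac12\sum e_i^2$ and

$$
\log\mathbb E_0L_s^{1+\delta}=\delta D_s-\tfrac12\sum_i\log(1-\delta e_i).
$$

Now use $-\log(1-u)\le u+u^2$ for $|u|\le1/2$. ∎

## 3. Critical Budget

**Theorem 1 (Critical budget).** Fix $\eta>0$.

1. If $M/M^*\to\infty$, then $R^*\to0$, and non-adaptive schedules achieve this.
2. If $M/M^*\to0$ and $\Delta\notin(N^{-\eta},N^\eta)$, then $R^*\to1$.
3. If $N^\eta M/M^*\to0$, then $R^*\to1$, with no condition on $\Delta$.

Part 1 is proved in Section 3.2, and parts 2 and 3 in Section 4.2.

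### 3.1 Properties of the Critical Budget

There are three regimes.

| Regime | Order of $M^*$ |
|---|---|
| $\Delta\ge N^\eta$, for example $k\le n^{2/3-\epsilon}$ with any $\rho$ | $n\log(n/k)/(k\rho^2)$ |
| $\Delta\le N^{-\eta}$ and $\rho k^2\le n$ | $n^3/(k^4\rho^2)$ |
| $\Delta\le N^{-\eta}$ and $\rho k^2\ge n$ | $n^2/(k^2\rho)$ |

In the first regime the lower bound of [2] is loose by the entire factor $\min\{k,1/\rho\}\log N$. Structure therefore does help. For instance, when $\rho k\to0$, an interval can be detected with order $N\log\log N/(k\rho^2)$ readings [2]. An arbitrary set in this regime needs more by a factor of order at least $k\log N/\log\log N$.

**Theorem 2 (Leading constant).** Let $N\to\infty$ and $\rho\to0$.

1. If $k\to\infty$ and $\liminf\beta/\log N>4$, then $R^*\to0$, and non-adaptive schedules achieve this.
2. If $\min\{k,1/\rho\}=N^{o(1)}$, then
$$R^*\ge1-\frac{\beta}{4\log N}-o(1).$$

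Part 1 is proved in Section 3.2, and part 2 in Section 4.3.

Lemma 1 suggests where the constant comes from. Reading $\ell$ members of $S$ together costs about $\ell N$ readings and yields about $\rho^2\ell^2/4$ nats. Locating them takes about $\ell\log N$ nats. The total cost is $4\rho^{-2}N\log N$, whatever the value of $\ell$.

### 3.2 Sensor Scheduling

**Scan schedule.** Fix $\alpha\in(0,1)$ and an integer $2\le\ell\le k$. Let $a=\min\{n,\lceil(1+\alpha)\ell N\rceil\}$. Draw one uniform $a$-subset $A$ and read it $T=\lfloor M/a\rfloor$ times. Reject $H_0$ if some $\ell$-subset $J\subset A$ has

$$
\sum_{t\le T}\log L_\ell(X_{t,J})\ge(1-\alpha)TD_\ell .
$$

We have $\binom a\ell\le(9N)^\ell$. Markov's inequality, Chebyshev's inequality and Lemma 1 bound the risk by

$$
(9N)^\ell e^{-(1-\alpha)TD_\ell}+P(|A\cap S|<\ell)+\frac{2(1+\rho\ell)}{\alpha^2TD_\ell}.\tag{2}
$$

The middle term is zero if $a=n$. Otherwise $|A\cap S|$ is hypergeometric with mean at least $(1+\alpha)\ell$, so the term vanishes as $\ell\to\infty$.

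Suppose $\beta/\log N\to\infty$. Along subsequences, either $k$ is constant and we take $\ell=k$, or $k\to\infty$ and we take $\ell\to\infty$ with $\ell=o(\beta/\log N)$. Then $T\to\infty$ and $TD_\ell\ge c\beta$ for an absolute $c>0$, so (2) tends to zero.

For Theorem 2(1), take $\ell\to\infty$ with $\rho\ell\to0$. Then $T\to\infty$ and $TD_\ell\ge(1-o(1))\beta\ell/(4(1+\alpha))$. So (2) tends to zero if $\alpha$ is small enough.

**Sum schedule.** Suppose $\beta/\Delta\to\infty$. Let $a=\min\{n,\lceil N^2/\rho\rceil\}$. Then $ap\ge2$, $\rho ap^2\le2$ and $T=\lfloor M/a\rfloor\to\infty$. Read a fresh uniform $a$-subset in each of $T$ rounds, and set $Q_t=a^{-1}(\sum_{i\in A_t}X_{t,i})^2$.

Under $H_0$, $Q_t$ is $\chi_1^2$. Under $H_S$, given $s=|A_t\cap S|$, it is $(1+\rho s(s-1)/a)\chi^2_1$. Its mean is then $1+\mu$ with

$$
\mu=\frac{\rho(a-1)k(k-1)}{n(n-1)}\ge\frac{\rho ap^2}4 .
$$

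Its variance is bounded because $\mathbb Es^4=O((ap)^4)$. Comparing the average of the $Q_t$ with $1+\mu/2$ gives risk $O(1/(T\mu^2))$. Finally, $T\mu^2\ge c\beta a/N^3\ge c\beta/\Delta\to\infty$.

If $M/M^*\to\infty$, every subsequence has a further subsequence on which one of the two schedules applies. This proves Theorem 1(1). ∎

## 4. Proofs of the Lower Bounds

### 4.1 Preliminaries

Draw $S$ uniformly, and let $P_1$ be the resulting law. It suffices to bound the Bayes risk $1-\mathrm{TV}(P_0,P_1)$, where total variation refers to the readings.

We may fix the random seed, so that $A_{t+1}$ is determined by the readings $\mathcal F_t$ of rounds $1,\dots,t$. Renaming sensors does not change the likelihood ratio of $P_1$ to $P_0$. We therefore number the sensors in order of first use, which gives

$$
A_t\subset[\nu],\qquad \nu=\min\{n,M\}.
$$

We use three known inequalities, each valid for $q\ge2$.

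**(A)** (Nelson [11].) On a standard Gaussian space, let $U$ multiply Hermite polynomials of degree $d$ by $(q-1)^{-d/2}$. Then $\|Uf\|_q\le\|f\|_2$.

**(B)** (Ricard and Xu [13, Corollary 4]; see also Rio [12].) Let $X'$ and finitely many $X_i$ be independent. Suppose $f_I$ is a function of $X'$ and $(X_i)_{i\in I}$ that integrates to zero in each $X_i$, $i\in I$. Then

$$
\Big\|\sum_If_I\Big\|_q^2\le\sum_I(q-1)^{|I|}\|f_I\|_q^2 .
$$

**(C)** (Burkholder [14].) Martingale differences $\xi_t$ satisfy

$$
\mathbb E\max_t\Big|\sum_{u\le t}\xi_u\Big|^q\le C_q\Big\{\mathbb E\Big(\sum_t\mathbb E[\xi_t^2\mid\mathcal F_{t-1}]\Big)^{q/2}+\sum_t\mathbb E|\xi_t|^q\Big\}.
$$

**Lemma 2.** Let $q\ge2$, $\lambda=(q-1)\rho$, $\gamma=1+g^2$ and $\Pi_s=\prod_{i\le s}\varphi_g(x_i)$. For fixed $g$ and standard normal $x$,

$$
\|\Pi_s\|_q\le e^{s\lambda\gamma},\qquad
\|\Pi_s-1\|_q\le2\sqrt{s\lambda\gamma}\,e^{s\lambda\gamma},\qquad
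\Big\|\frac{\varphi_g+\varphi_{-g}}2-1\Big\|_q\le2\lambda\gamma e^{\lambda\gamma}.
$$

*Proof.* If $\lambda>1/2$, all three bounds follow from $0<\varphi_g\le(1-\rho)^{-1/2}e^{g^2/2}\le e^{\lambda\gamma}$.

If $\lambda\le1/2$, let $\tilde\varphi_g$ be $\varphi_g$ with $\rho$ replaced by $\lambda$. Mehler's formula gives $\varphi_g=U\tilde\varphi_g$ and

$$
\mathbb E_0[\tilde\varphi_g\tilde\varphi_{\pm g}]=(1-\lambda^2)^{-1/2}e^{\pm\lambda g^2/(1\pm\lambda)}\le(1+\lambda^2)e^{\pm\lambda g^2}.
$$

By (A), the squares of the three norms are at most $e^{s\lambda\gamma}$, $e^{s\lambda\gamma}-1$ and $(1+\lambda^2)\cosh(\lambda g^2)-1$. The last two are at most $s\lambda\gamma e^{s\lambda\gamma}$ and $\lambda^2\gamma^2e^{\lambda\gamma}$. ∎

### 4.2 The Order of the Budget

The difficulty is a feedback loop. The readings are uninformative if little effort falls on $S$, and little effort falls on $S$ if the readings are uninformative. We cap the effort, prove that the capped filter stays flat, and then deduce that the cap is seldom reached.

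**Proposition 3.** For each $q\ge4$ there is a constant $C$ with the following property. Let $b,K\ge1$ and

$$
\varepsilon=e^{Cb}\beta\Big(\frac\nu{N^3}+\frac{\nu^{2/q}}N\Big).
$$

If $\varepsilon\le1/64$, then

$$
R^*\ge1-\frac4K-C\sqrt{K\varepsilon}-\frac{6\beta}b\Big(1+C\nu^{2/q}\sqrt{K\varepsilon}\Big).
$$

*Proof.* Constants depend only on $q$. We write $G$ for $e^{C_0b}$, where $C_0$ is enlarged finitely many times.

**Step 1: the capped filter.** Put $\gamma_t=1+g_t^2$ and $\psi(s,g)=4q^2\rho^2s(s-1)(1+g^2)$. For $J\subset[\nu]$, define the effort, a discount, and the likelihood ratio given $(S,g)$:

$$
W_t=\rho^2\sum_{u\le t}|A_u\cap S|\gamma_u^2,\qquad
\Psi_t(J)=\sum_{u\le t}\psi(|A_u\cap J|,g_u),\qquad
\Lambda_t=\prod_{u\le t}\prod_{i\in A_u\cap S}\varphi_{g_u}(X_{u,i}).
$$

Averaging over the prior with the readings held fixed, set

$$
Y_t(J)=p^{-|J|}\,\mathbb E_{S,g}\big[\Lambda_t\,e^{-\Psi_t(J)}\,\mathbf 1\{J\subset S,\ W_t\le b\}\big].
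$$

Then $Y_0(J)\le1$. There is no discount when $|J|\le1$.

**Step 2: one round.** Work under $P_0$, conditionally on $\mathcal F_t$. Write $A=A_{t+1}$, $s=|A\cap J|$, $g=g_{t+1}$, $\gamma=1+g^2$ and $\chi=\mathbf 1\{\rho\gamma\le b\}$.

If $W_{t+1}\le b$, then $W_t\le b$, and either $\chi=1$ or $A\cap S=\emptyset$. For $S\supset J$, the new round therefore contributes a factor at most

$$
\chi\,e^{-\psi(s,g)}\prod_{i\in A\cap S}\varphi_g(X_{t+1,i})+(1-\chi)\mathbf 1\{s=0\}.
$$

Write $\varphi_g=1+(\varphi_g-1)$ for each $i\notin J$ and expand. This gives

$$
0\le Y_{t+1}(J)\le Y_t(J)F_\emptyset+\xi_{t+1}(J),\qquad
\xi_{t+1}(J)=\sum_{\emptyset\ne I\subset A\setminus J}m_IF_I ,\tag{3}
$$

where

$$
\begin{aligned}
m_I&=p^{-|J|}\,\mathbb E_{S,g}\big[\Lambda_te^{-\Psi_t(J)}\mathbf 1\{J\cup I\subset S,\ W_t\le b\}\big],\\
F_I&=\mathbb E_g\Big[\chi e^{-\psi(s,g)}\prod_{i\in A\cap J}\varphi_g(X_{t+1,i})\prod_{i\in I}\big(\varphi_g(X_{t+1,i})-1\big)\Big].
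\end{aligned}
$$

The one exception is that $F_\emptyset=1$ when $s=0$.

If $J\cup I\subset S$, then $\Psi_t(J\cup I)-\Psi_t(J)\le8q^2|I|W_t$. Hence

$$
m_I\le(Gp)^{|I|}Y_t(J\cup I).\tag{4}
$$

To bound the $F_I$, put $z=q\rho s$. For $s\ge2$,

$$
s\lambda\gamma-\psi(s,g)\le(z-2z^2)\gamma\le\gamma/8.\tag{5}
$$

When $\chi=1$ we also have $e^{\lambda\gamma}\le G$. So $\chi e^{s\lambda\gamma-\psi}\le Ge^{\gamma/8}$ for every $s\ge0$.

- *The term $I=\emptyset$.* If $s\le1$, then $F_\emptyset\le1$ pointwise, because $L_1=1$. If $s\ge2$ and $z\le1/2$, use $F_\emptyset\le e^{-4q^2\rho^2s(s-1)}L_s$ and (1) with $\delta=q-1$. If $s\ge2$ and $z>1/2$, use Minkowski's inequality, Lemma 2 and the first inequality in (5). In every case $\|F_\emptyset\|_q\le1$.

- *Terms with $|I|=1$.* Split $\Pi_s(\varphi_g-1)$ as $(\Pi_s-1)(\varphi_g-1)+(\varphi_g-1)$. The weight $\chi e^{-\psi}$ is even in $g$, so in the last term $\varphi_g$ may be replaced by $(\varphi_g+\varphi_{-g})/2$. Lemma 2 gives $\|F_I\|_q^2\le G\rho^2(s+1)$.

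- *Terms with $|I|=r\ge2$.* Lemma 2 gives $\|F_I\|_q\le(G\rho)^{r/2}\,\mathbb E[\gamma^{r/2}e^{\gamma/8}]$. Since $\gamma^r\le4^rr!\,e^{\gamma/4}$, we get $\|F_I\|_q^2\le(G\rho)^rr!$.

Apply (B) to (3) and use (4). For conditional norms, we obtain

$$
\|Y_{t+1}(J)\|_q^2\le Y_t(J)^2+v_t(J),\qquad\|\xi_{t+1}(J)\|_q^2\le v_t(J),\tag{6}
$$

where

$$
v_t(J)=G\rho^2p^2(|J|+1)\sum_{i\in A\setminus J}Y_t(J\cup\{i\})^2+\sum_{r\ge2}(G\rho p^2)^r\,r!\sum_{\substack{I\subset A\setminus J\\|I|=r}}Y_t(J\cup I)^2 .
$$

From now on $G$ is fixed, and $C\ge2C_0$.

**Step 3: all set sizes together.** For a function $f$ on subsets of $[\nu]$, define

$$
[f]_j=\Big(\frac{j!}{\nu^j}\sum_{|J|=j}|f(J)|^{q/2}\Big)^{2/q},\qquad y_t(j)=[Y_t^2]_j .
$$

Then $y_0(j)\le1$. Empty rounds change nothing, so let $a=|A|\ge1$ and $x=x_{t+1}=a/M$.

There are at most $a^r/r!$ sets $I\subset A$ of size $r$. Each $(j+r)$-set arises as $J\cup I$ in at most $\binom{j+r}r$ ways. Hölder's inequality therefore gives

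$$
\Big[\sum_{I\subset A\setminus J,\ |I|=r}Y_t(J\cup I)^2\Big]_j\le\frac{a^r}{r!}\Big(\frac\nu a\Big)^{2r/q}y_t(j+r).
$$

This holds however $A$ was chosen. Use $a(\nu/a)^{2/q}\le a\nu^{2/q}$ for $r=1$, and $a(\nu/a)^{2/q}\le\sqrt{a\nu}$ for $r\ge2$. Since $\varepsilon\ge G^2\rho^2M(p^4\nu+p^2\nu^{2/q})$, we get

$$
[v_t]_j\le\varepsilon x\,(j+1)\,y_t(j+1)+\sum_{r\ge2}(\varepsilon x)^{r/2}y_t(j+r).\tag{7}
$$

By Jensen's inequality, (6) and the triangle inequality,

$$
\mathbb E_0[y_{t+1}(j)\mid\mathcal F_t]\le y_t(j)+[v_t]_j.
$$

Let $\theta_t=\frac12-\varepsilon\sum_{u\le t}x_u$. This sequence is predictable, and $\theta_t\ge1/4$ because $\sum_ux_u\le1$. Put

$$
\Phi_t=\sum_{j\ge0}\theta_t^{\,j}\,y_t(j).
$$

Write $\theta=\theta_{t+1}$. In the bound on $\mathbb E_0[\Phi_{t+1}\mid\mathcal F_t]$ given by (7), the coefficient of $y_t(j)$ is at most

$$
\theta^j+\varepsilon xj\theta^{j-1}+\theta^j\sum_{r\ge2}(4\sqrt{\varepsilon x})^r\le(1+32\varepsilon x)\,\theta_t^{\,j}.
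$$

Thus $\Phi_t\exp(-32\varepsilon\sum_{u\le t}x_u)$ is a nonnegative supermartingale, and $\Phi_0\le2$.

Let $\tau$ be the first $t$ with $\Phi_t>K$, or $M$ if there is none. The maximal inequality gives $P_0(\tau<M)\le4/K$.

**Step 4: no sensor stands out.** For $t<\tau$ we have $y_t(j)\le K4^j$. By (7), both $[v_t]_0$ and $[v_t]_1$ are at most $160K\varepsilon x_{t+1}$. Hence

$$
v_t(\emptyset)\le160K\varepsilon x_{t+1},\qquad v_t(\{i\})\le160K\varepsilon x_{t+1}\,\nu^{2/q}.
$$

The $\xi_t(J)$ are martingale differences under $P_0$. Let $V(J)=\max_{t\le\tau}|\sum_{u\le t}\xi_u(J)|$. Apply (C) with (6), and bound the maximum over $i$ by the $\ell^q$ norm. This yields

$$
\mathbb E_0V(\emptyset)\le C\sqrt{K\varepsilon},\qquad
\mathbb E_0\max_{i\le\nu}V(\{i\})\le C\nu^{2/q}\sqrt{K\varepsilon}.\tag{8}
$$

For $|J|\le1$ we have $F_\emptyset\le1$ pointwise. So (3) gives $Y_t(J)\le1+V(J)$ for all $t\le\tau$.

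**Step 5: removing the cap.** Under $P_1$, the variable $g_t$ is independent of $S$ and of the past, and $\mathbb E\gamma_t^2=6$. Markov's inequality and a change of measure give

$$
\begin{aligned}
P_1(W_\tau>b)&\le\frac1b\,\mathbb E_1\sum_{t\le\tau}\mathbf 1\{W_{t-1}\le b\}(W_t-W_{t-1})\\
&=\frac{6\rho^2p}b\,\mathbb E_0\sum_{t\le\tau}\sum_{i\in A_t}Y_{t-1}(\{i\})\\
&\le\frac{6\beta}b\Big(1+\mathbb E_0\max_iV(\{i\})\Big).
\end{aligned}
$$

Also $\mathbb E_0Y_\tau(\emptyset)=P_1(W_\tau\le b)$. The full likelihood ratio is at least $Y_M(\emptyset)$, so the Bayes risk is at least

$$
\mathbb E_0\min\{1,Y_M(\emptyset)\}\ge\mathbb E_0Y_\tau(\emptyset)-\mathbb E_0V(\emptyset)-P_0(\tau<M).
$$

Together with (8), this proves the proposition. ∎

**Proof of Theorem 1(2) and (3).** We may assume $\eta\le1/2$ and $0<\beta\le\Delta$. If $N^2/k\ge\Delta/2$, then $n\le2N^3/\Delta$. Otherwise $\rho N\ge\Delta/2$, and $M=\beta N/\rho^2\le4N^3/\Delta$. In both cases $\nu\le4N^3/\Delta$, and so

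$$
\varepsilon\le e^{Cb}\beta\big(4/\Delta+\nu^{2/q}/N\big).
$$

*Case 1: $N\to\infty$, $\Delta\ge N^\eta$ and $\beta=o(\log N)$.* Take $q=48/\eta$ and $b=1+\sqrt{\beta\log N}$. Then $\beta/b\to0$, $e^{Cb}=N^{o(1)}$ and $\nu^{2/q}\le4N^{\eta/8}$. It follows that $\varepsilon\le N^{-\eta+o(1)}$ and $\nu^{2/q}\sqrt\varepsilon\to0$.

*Case 2: $\beta=o(\Delta)$ and $\beta=o(N^{-\eta/2})$.* Take $q=24/\eta$ and $b=1$. Since $\nu\le4N^3/\beta$, we eventually have $\beta\nu^{2/q}\le4(\beta N^{\eta/2})^{1/2}$, which tends to zero. Hence $\varepsilon\to0$.

In both cases Proposition 3 gives $\liminf R^*\ge1-4/K$ for every $K$. Part 3 falls under Case 2. For part 2, pass to subsequences. Case 2 applies if $N$ is bounded or $\Delta\le N^{-\eta}$, and Case 1 applies otherwise. ∎

### 4.3 The Leading Constant

We prove Theorem 2(2), and may assume $\beta\le4\log N$. Only $S\cap[\nu]$ matters, and we now denote it by $S$. Since $\nu p=\min\{k,\beta/\rho^2\}$, the integer $k_0=\lceil e^2\nu p+\log N\rceil$ is $N^{o(1)}$.

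Fix $\omega\in(0,1)$ and $\delta\in(0,1/300)$ with $\omega(1+2\delta)<1-\delta$. Eventually $4\omega c_\delta\le1-\delta$. Put $B=4\omega\rho^{-2}\log N$.

Say that $S$ is *on* in round $t$ if $\sum_{u\le t}|A_u\cap S|\le B$, and *off* otherwise. Let $\bar P_S$ be the law under which the signal is present only while $S$ is on. Let $\bar L_t(S)$ be its likelihood ratio to $P_0$ after $t$ rounds.

For $O\subset[\nu]$ with $|O|\le1$, let $\bar P^O$ be the mixture of the $\bar P_S$ given $O\subset S$. Its likelihood ratio is $Z^O_t=\mathbb E_S[\bar L_t(S)\mid O\subset S]$.

**Lemma 4.** Eventually $\mathrm{TV}(\bar P^O,P_0)\le\zeta:=2N^{-\delta^2/4}$ for all such $O$.

*Proof.* We have $P(|S|>k_0\mid O\subset S)\le\binom\nu{k_0}p^{k_0}\le1/N$. Fix $S\supset O$ with $|S|\le k_0$, and work under $\bar P_S$. With $S'$ an independent draw from the prior, write

$$
Z^O_t=\sum_{O\subset J\subset S}\pi_JZ_{J,t},\qquad Z_{J,t}=\mathbb E_{S'}[\bar L_t(S')\mid S'\cap S=J].
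$$

Here $\pi_J=P(S'\cap S=J\mid O\subset S')\le p^{j-1}$, where $j=|J|$. Terms with $\pi_J=0$ are omitted.

Condition on the past, on $g_t$, and on the readings in $A_t\cap S$. The remaining readings are pure noise. Integrating them out shows that $Z_{J,t}/Z_{J,t-1}$ has conditional mean

$$
f=\alpha L_s(X_{t,A_t\cap J})+1-\alpha,\qquad s=|A_t\cap J|.
$$

The number $\alpha\in[0,1]$ is the current posterior probability that $S'$ is on, given $S'\cap S=J$. It is determined by the past. By Jensen's inequality, fractional moments of the ratio are at most those of $f$. When $S$ is off, these moments are at most $1$.

*Sets with $j\le1$.* Here $f=1$. The sum $Z'$ of these terms of $Z^O_M$ therefore has mean at most $1$.

*Sets with $2\le j\le1/(2\delta\rho)$.* We have $\|f\|_{1+\delta}\le\|L_s\|_{1+\delta}$ under $P_0$. While $S$ is on, Hölder's inequality and (1) bound the conditional mean of $f^\delta$, given the past, by

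$$
\mathbb E_0[L_sf^\delta]\le\mathbb E_0L_s^{1+\delta}\le e^{\delta c_\delta\rho^2s(j-1)}.
$$

The values of $s$ over these rounds sum to at most $B$. Iterating,

$$
\bar{\mathbb E}_S(\pi_JZ_{J,M})^\delta\le N^{-\delta(j-1)}N^{4\omega c_\delta\delta(j-1)}\le N^{-\delta^2(j-1)}.\tag{9}
$$

*Sets with $j>1/(2\delta\rho)$.* Condition also on $g_t$. While $S$ is on, the Cauchy–Schwarz inequality and Lemma 2 bound the conditional mean of $f^{1/2}$ by $\|\Pi_s\|_2\le e^{\rho s\gamma_t}$. Therefore

$$
\bar{\mathbb E}_S\big[Z_{J,M}^{1/2}\,e^{-\rho U_j}\big]\le1,\qquad U_j=\sum_{t:\ S\text{ on}}\min\{j,|A_t\cap S|\}\,\gamma_t .
$$

Since $\mathbb Ee^{v\gamma/4}\le e^v$ for $0\le v\le1$, we have $\bar{\mathbb E}_Se^{U_j/(4j)}\le e^{B/j}$. Let $\mathcal G$ be the event that $U_j\le4B+4j\log N$ for all $1\le j\le k_0$. It has probability at least $1-k_0/N$.

On $\mathcal G$, for the present $j$, we eventually have $\rho U_j\le(32\delta+4\rho)j\log N\le\frac j8\log N$. Hence

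$$
\bar{\mathbb E}_S\big[(\pi_JZ_{J,M})^{1/2};\mathcal G\big]\le N^{-(j-1)/2+j/8}\le N^{-\delta^2(j-1)}.\tag{10}
$$

*Combining the three ranges.* Let $Z=Z^O_M$ and $Z''=Z-Z'$. Since $\min\{u,1\}$ is subadditive and is at most both $u^\delta$ and $u^{1/2}$, (9) and (10) eventually give

$$
\bar{\mathbb E}_S\min\{Z'',1\}\le\frac{k_0}N+\sum_{j\ge2}k_0^{\,j}N^{-\delta^2(j-1)}\le N^{-\delta^2/2}.
$$

Now $\min\{Z,2\}\le Z'+2\min\{Z'',1\}$. Averaging over $S$ gives $\bar{\mathbb E}^O\min\{Z,2\}\le1+4N^{-\delta^2/2}$. Consequently

$$
\mathbb E_0\min\{(Z-1)^2,1\}=\mathbb E_0\big[Z\min\{Z,2\}-2Z+1\big]\le\zeta^2 .
$$

The total variation distance is $\mathbb E_0(1-Z)_+$, which is at most $\zeta$. ∎

It remains to bound the probability that $S$ is switched off. Let $E_i=\{\max_tZ^{\{i\}}_t>1/\omega\}$. Optional stopping gives $P_0(E_i)\le\omega\bar P^{\{i\}}(E_i)$. Lemma 4 then gives $\bar P^{\{i\}}(E_i)\le\zeta/(1-\omega)$. Under $\bar P^\emptyset$, the probability that $E_i$ occurs for some $i\in S$ is thus at most $\nu p\,\zeta/(1-\omega)=o(1)$.

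Outside that event we apply Markov's inequality and change measure:

$$
\begin{aligned}
\bar P^\emptyset(S\text{ is ever off})&\le o(1)+\frac pB\,\mathbb E_0\sum_t\sum_{i\in A_t}Z^{\{i\}}_{t-1}\mathbf 1\{Z^{\{i\}}_{t-1}\le1/\omega\}\\
&\le o(1)+\frac{\beta}{4\omega^2\log N}.
\end{aligned}
$$

The laws $P_1$ and $\bar P^\emptyset$ can be coupled to agree until $S$ is off. With Lemma 4 for $O=\emptyset$, this gives

$$
\mathrm{TV}(P_0,P_1)\le\frac{\beta}{4\omega^2\log N}+o(1).
$$

Letting $\omega\uparrow1$ proves Theorem 2(2). ∎

## 5. Conclusions

Outside a narrow window, the best adaptive schedule for detecting an arbitrary set of correlated sensors needs the same order of readings as a random schedule fixed in advance. For weak correlations and subpolynomially growing $k$, the leading constants also agree. The large savings found in [2] for intervals therefore depend on knowing which sensors can be correlated with one another.

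Two refinements are not proved here. One is the exact order when $|\log\Delta|=o(\log N)$, where our bounds differ by a factor $N^{o(1)}$. The other is whether the constant $4$ remains optimal in the first regime when both $k$ and $1/\rho$ are powers of $N$.

## References

[1] Y. Sung, L. Tong and H. V. Poor, "A large deviations approach to sensor scheduling for detection of correlated random fields," *Proc. ICASSP*, 2005. arXiv:cs/0501056.

[2] R. M. Castro, G. Lugosi and P.-A. Savalle, "Detection of correlations with adaptive sensing," *IEEE Trans. Inf. Theory*, vol. 60, 2014. arXiv:1311.5366.

[3] E. Arias-Castro, S. Bubeck and G. Lugosi, "Detecting positive correlations in a multivariate sample," *Bernoulli*, vol. 21, pp. 209–241, 2015.

[4] R. M. Castro, "Adaptive sensing performance lower bounds for sparse signal detection and support estimation," *Bernoulli*, vol. 20, 2014.

[5] M. Z. Rácz and B. Schiffer, "Finding a planted clique by adaptive probing," *ALEA*, vol. 17, pp. 775–790, 2020.

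[6] W. Huleihel, A. Mazumdar and S. Pal, "Random subgraph detection using queries," arXiv:2110.00744.

[7] F. C. Schweppe, "Evaluation of likelihood functions for Gaussian signals," *IEEE Trans. Inf. Theory*, vol. 11, 1965.

[8] C. Butucea and Yu. I. Ingster, "Detection of a sparse submatrix of a high-dimensional noisy matrix," *Bernoulli*, vol. 19, 2013.

[9] J.-P. Kahane and J. Peyrière, "Sur certaines martingales de Benoit Mandelbrot," *Adv. Math.*, vol. 22, 1976.

[10] L. Nirenberg, "An abstract form of the nonlinear Cauchy–Kowalewski theorem," *J. Differential Geom.*, vol. 6, 1972.

[11] E. Nelson, "The free Markoff field," *J. Funct. Anal.*, vol. 12, 1973.

[12] E. Rio, "Moment inequalities for sums of dependent random variables under projective conditions," *J. Theoret. Probab.*, vol. 22, 2009.

[13] É. Ricard and Q. Xu, "A noncommutative martingale convexity inequality," *Ann. Probab.*, vol. 44, pp. 867–882, 2016.

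[14] D. L. Burkholder, "Distribution function inequalities for martingales," *Ann. Probab.*, vol. 1, 1973.
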